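\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand\R{{\mathbf{R}}}
\newcommand\N{{\mathbf{N}}}
\renewcommand\P{{\mathbb{P}}}
\newcommand\E{{\mathbb{E}}}
\newcommand\A{{\mathbb{A}}}
\newcommand\ord{\operatorname{ord}}

\begin{document}

\title[A short proof of the Kakeya maximal estimate]{A short proof of the Kakeya maximal estimate for algebraic varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kakeya maximal estimate of Ellenberg, Oberlin and Tao. If $W$ is an $(n-1)$-dimensional variety of degree at most $d$ in an affine or projective space $V$ over a finite field $F$, then
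$$
\Big\| \sup_{\gamma \ni w} \sum_{v \in \gamma(F)} |f(v)| \Big\|_{\ell^n(W(F))} \leq 12nd^3\, |F|^{(n-1)/n} \|f\|_{\ell^n(V(F))},
$$
where $\gamma$ runs over the irreducible curves of degree at most $d$ not contained in $W$. The strong-type bound comes from one dimension count for an explicit list of polynomials, followed by B\'ezout's theorem on one curve. No level sets, factorization theorem, real interpolation or rank estimate are needed, and the constant does not depend on the dimension of $V$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite field with $q$ elements. Answering a question of Wolff \cite{wolff}, Dvir \cite{dvir} proved the following by the polynomial method.

\begin{theorem}[Kakeya sets in $F^n$]\label{set-thm}
A subset of $F^n$ containing a line in each direction has at least $q^n/n!$ elements.
\end{theorem}

Ellenberg, Oberlin and Tao \cite[Theorem 1.6]{eot} extended this from sets to functions, from lines to curves, and from the space of directions to an arbitrary variety. Our purpose is to give a simpler proof of their theorem, in the following form.

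\begin{theorem}[Kakeya maximal estimate for varieties]\label{main-thm}
Let $N,d,n \geq 1$, let $V$ be $\A^N$ or $\P^N$, and let $W \subset V$ be a variety with $\dim W = n-1$ and $\deg W \leq d$. For $f: V(F) \to \R$ and $w \in W(F)$, put
$$ f^*(w) := \sup_{\gamma} \sum_{v \in \gamma(F)} |f(v)|, $$
where $\gamma$ runs over the irreducible curves in $V$ with $\deg \gamma \leq d$, $w \in \gamma$ and $\gamma \not\subset W$. Then
\begin{equation}\label{main-eq}
\|f^*\|_{\ell^n(W(F))} \leq 12nd^3\, q^{(n-1)/n} \|f\|_{\ell^n(V(F))}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{eot} the constant is an unspecified function of $N$, $d$ and $n$. The Kakeya maximal conjecture for $F^n$ is the case in which $d=1$ and $W$ is the hyperplane at infinity of $\P^n$.
\end{remark}

The proof in \cite{eot} has four stages. The polynomial method bounds one level set of $f^*$ when $W$ is a hyperplane. A Nikishin--Maurey--Pisier--Stein argument with random translations transfers the bound to other levels. A real interpolation argument turns these bounds into a norm estimate. Finally, a graph construction and a random projection reduce a general $W$ to a hyperplane.

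The closest earlier work, and the simplest earlier proof we know, is that of Dhar \cite[\S 3]{dhar}. He treats lines and the hyperplane at infinity, and refers to \cite{eot} for the passage to varieties. He removes the second and third stages by adapting the space of auxiliary polynomials to $f^*$. In each degree he selects many monomials, no nonzero combination of which vanishes to high order on a corresponding level set of $f^*$, and he then sums over the levels. That enough such monomials exist is a rank estimate \cite[Lemma 2.5]{dhar}. It is modelled on one of Dhar and Dvir \cite{dd}, and is deduced by a probabilistic argument from the Schwartz--Zippel lemma with multiplicities.

We keep Dhar's idea of adapting the space to $f^*$, but we build the space point by point and write it down. Each point $w$ contributes a box of about $f^*(w)^n/q^{n-1}$ polynomials, so that the number of unknowns is already the sum to be estimated. If this number is too large, some nontrivial combination vanishes to order $f(v)$ at every $v$. An extremal term of the combination singles out a point $w$, and B\'ezout's theorem on the curve through that point gives a contradiction. This dispenses with the rank estimate, the Schwartz--Zippel lemma with multiplicities and the sum over levels. It also applies directly to curves in $\A^N$, so that we never have to form the graph or the image of a curve.

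\begin{remark}[Sources of the other ideas]
Vanishing to order $f(v)$ at $v$, B\'ezout's theorem on the curves, and the random choices of a linear projection and an affine chart all come from \cite{eot}. Multiplicities were brought to the Kakeya problem by Saraf and Sudan \cite{ss}, and the step of differentiating before restricting to a curve is due to Dvir, Kopparty, Saraf and Sudan \cite{dkss}. Bukh and Chao \cite{bc} distinguish the last variable and differentiate only in the others, as we do. The polynomials \eqref{phi-def} are of the kind used in classical Hermite interpolation; for related bases in coding theory see \cite{coxon}.
\end{remark}

Section \ref{inj-sec} contains the polynomial argument, under the assumption that a linear map to $F^{n-1}$ separates the points $w$. Section \ref{gen-sec} removes this assumption by averaging and finishes the proof of Theorem \ref{main-thm}. Section \ref{var-sec} records two variants, which the proof does not use. The three standard facts of algebraic geometry that we need are stated and derived in Appendix \ref{app}.

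\subsection{Notation}

Let $K$ be the algebraic closure of $F$; polynomials have coefficients in $K$. A variety is an irreducible closed subset of $\A^N$ or $\P^N$ over $K$, and need not be defined over $F$. We write $X(F)$ for the set of $F$-points of $X$. The degree of an affine variety is that of its projective closure. Norms are taken with respect to counting measure, $\|\cdot\|_n$ is the $\ell^n$ norm on the whole domain, and an empty supremum is zero.

Let $\N = \{0,1,2,\ldots\}$, and let $|a|$ be the sum of the entries of a multi-index $a$. The order of vanishing $\ord_b P$ of a polynomial $P$ at $b$ is the least degree in $s$ of a term of $P(b+s)$, or $\infty$ if $P=0$. The Hasse derivative $\partial^a P(x)$ is the coefficient of $s^a$ in $P(x+s)$. It satisfies $\deg \partial^a P \leq \deg P$ and
\begin{equation}\label{hasse}
\ord_b \partial^a P \geq \ord_b P - |a|,
\end{equation}
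because every term of $P(b+x+s)$ has degree at least $\ord_b P$ in $(x,s)$.

\section{The injective case}\label{inj-sec}

In Propositions \ref{inj-prop} and \ref{gen-prop} we are given integers $N,d,n \geq 1$ and
\begin{itemize}
\item a polynomial $h$ on $\A^N$ of degree at most $d$;
\item a set $S \subset F^N$ on which $h$ vanishes;
\item for each $w \in S$, an irreducible curve $\gamma_w \subset \A^N$ through $w$ of degree at most $d$.
\end{itemize}
To a function $f: F^N \to [0,\infty)$ we associate the sums
\begin{equation}\label{g-def}
g(w) := \sum_{v \in \gamma_w(F):\ h(v) \neq 0} f(v) \qquad (w \in S).
\end{equation}

\begin{proposition}[Estimate in the injective case]\label{inj-prop}
If some linear map $\pi: F^N \to F^{n-1}$ is injective on $S$, then
\begin{equation}\label{inj-eq}
\sum_{w \in S} g(w)^n \leq (2nd^2)^n q^{n-1} \sum_{v \in F^N} f(v)^n.
\end{equation}
\end{proposition}

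\begin{remark}
The example to keep in mind is $N=n$, $h=x_n$, $S = F^{n-1} \times \{0\}$. This is the flat case \cite[Theorem 2.1]{eot}.
\end{remark}

For $b \in F^{n-1}$ and $a \in \N^{n-1}$, define the polynomial
\begin{equation}\label{phi-def}
\phi_{b,a}(y) := \prod_{i=1}^{n-1} \frac{(y_i - y_i^q)^{a_i+1}}{y_i - b_i}.
\end{equation}
Its degree is at most $q \sum_i (a_i+1)$.

\begin{lemma}[Triangularity]\label{tri-lem}
Let $b,b' \in F^{n-1}$ and $|a'| \geq |a|$. Then $\partial^a \phi_{b',a'}(b)$ equals $1$ if $(b',a') = (b,a)$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Put $y = b+s$, so that $y_i - y_i^q = s_i - s_i^q$. The $i$th factor of $\phi_{b',a'}$ has lowest term $s_i^{a'_i}$ if $b'_i = b_i$, and is divisible by $s_i^{a'_i+1}$ if not. So, up to terms of degree greater than $|a'|$, the polynomial $\phi_{b',a'}(b+s)$ is $s^{a'}$ when $b'=b$ and $0$ when $b' \neq b$.
\end{proof}

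\begin{proof}[Proof of Proposition \ref{inj-prop}]
Both sides of \eqref{inj-eq} are continuous and homogeneous of degree $n$ in $f$, so we may assume that the values of $f$ are integer multiples of $2nd^2q$. Then $k_w := g(w)/(2nd^2q)$ is an integer. Let $I$ be the set of triples $(w,a,t) \in S \times \N^{n-1} \times \N$ with
$$ a_1,\ldots,a_{n-1} < k_w, \qquad nqk_w \leq t < (n+1)qk_w. $$
Since $\deg \phi_{\pi(w),a}$ and $q|a|$ are both at most $(n-1)qk_w$, every such triple satisfies
\begin{equation}\label{two}
\deg \phi_{\pi(w),a} \leq dt \qquad \text{and} \qquad d^2 t + dq|a| < g(w).
\end{equation}
Also $|I| = q \sum_w k_w^n$, so \eqref{inj-eq} says exactly that $|I| \leq \sum_v f(v)^n$.

Suppose this fails. Vanishing to order $m$ at a point of $\A^n$ amounts to $\binom{m+n-1}{n} \leq m^n$ homogeneous linear conditions. Hence there are coefficients $c_{w,a,t} \in K$, not all zero, such that the polynomial in $n$ variables
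$$ P(y,z) := \sum_{(w,a,t) \in I} c_{w,a,t}\, \phi_{\pi(w),a}(y)\, z^t $$
vanishes to order at least $f(v)$ at the point $(\pi(v), 1/h(v))$, for every $v \in F^N$ with $h(v) \neq 0$.

Among the triples with nonzero coefficient, choose $(w,a,T)$ with $T$ as large as possible and, subject to this, with $|a|$ as small as possible. Write $P = \sum_{t \leq T} p_t(y) z^t$, and define a polynomial on $\A^N$ by
$$ G(x) := \sum_{t \leq T} (\partial^a p_t)(\pi(x))\, h(x)^{T-t}. $$
By \eqref{two} we have $\deg p_t \leq dt$, so $\deg G \leq dT$. Since $h(w)=0$,
$$ G(w) = (\partial^a p_T)(\pi(w)) = c_{w,a,T} \neq 0; $$
the second equality follows from Lemma \ref{tri-lem}, the minimality of $|a|$ and the injectivity of $\pi$ on $S$. In particular, $G$ does not vanish identically on $\gamma_w$.

On the open set where $h \neq 0$, the map $x \mapsto (\pi(x),1/h(x))$ is regular and
$$ G(x) = h(x)^T\, (\partial^{(a,0)} P)\big(\pi(x), 1/h(x)\big). $$
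Composing with a regular map cannot lower an order of vanishing. Thus \eqref{hasse} gives $\ord_v G \geq f(v) - |a|$ for all $v \in F^N$ with $h(v) \neq 0$. Sum this over those $v$ which lie on $\gamma_w$; there are at most $dq$ of them, by Lemma \ref{count-lem}. B\'ezout's theorem (Lemma \ref{bez-lem}) then yields
$$ g(w) - dq|a| \leq \sum_{v \in \gamma_w} \ord_v G \leq d^2 T, $$
which contradicts \eqref{two}.
\end{proof}

\begin{remark}
The values of $g$ may differ greatly in size, and nothing is claimed about the curves other than $\gamma_w$. The term that controls the degree of $G$ comes with a curve that is rich enough for that degree. This is why no decomposition into level sets is needed.
\end{remark}

\section{The general case}\label{gen-sec}

We first dispose of $\pi$.

\begin{proposition}[Estimate for an arbitrary set]\label{gen-prop}
Without the injectivity hypothesis,
$$ \sum_{w \in S} g(w)^n \leq (2nd^2)^n \big(q^{n-1} + |S|\big) \sum_{v \in F^N} f(v)^n. $$
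\end{proposition}

\begin{proof}
For a linear map $\pi: F^N \to F^{n-1}$, let $r_\pi(w)$ be the number of $w' \in S$ with $\pi(w') = \pi(w)$. Form $S_\pi \subset S$ by keeping, from each nonempty fibre of $\pi|_S$, one point where $g$ is largest. Proposition \ref{inj-prop} applies to $S_\pi$, so
$$ \sum_{w \in S} \frac{g(w)^n}{r_\pi(w)} \leq \sum_{w \in S_\pi} g(w)^n \leq (2nd^2)^n q^{n-1} \sum_{v \in F^N} f(v)^n. $$
Now average over all linear maps $\pi$. Two distinct points have the same image with probability $q^{1-n}$, so $\E\, r_\pi(w) \leq 1 + |S|q^{1-n}$. By convexity $\E (1/r_\pi(w)) \geq (1 + |S|q^{1-n})^{-1}$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
We may take $f \geq 0$. Suppose first that $V = \A^N$. Let $S$ be the set of $w \in W(F)$ with $f^*(w) > 0$; by Lemma \ref{count-lem}, $|S| \leq dq^{n-1}$. The sums defining $f^*(w)$ take finitely many values, so for each $w \in S$ some curve $\gamma_w$ attains the supremum. Pick a point of $\gamma_w \setminus W$ for each $w \in S$. Lemma \ref{sep-lem} provides a polynomial $h$ of degree at most $d$ that vanishes on $W$ and at none of these points. By Lemma \ref{bez-lem}, $h$ has at most $d^2$ zeros on each $\gamma_w$. With $g$ as in \eqref{g-def}, it follows that
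$$ f^*(w) \leq g(w) + d^2 \|f\|_n \qquad (w \in S). $$
Proposition \ref{gen-prop} and the triangle inequality now give
\begin{equation}\label{aff}
\begin{split}
\|f^*\|_n &\leq \Big( 2nd^2 \big(q^{n-1}+|S|\big)^{1/n} + d^2 |S|^{1/n} \Big) \|f\|_n \\
&\leq 5nd^3\, q^{(n-1)/n} \|f\|_n.
\end{split}
\end{equation}

Next let $V = \P^N$, and assume that $f^*$ is not identically zero. A random hyperplane defined over $F$ contains a given $F$-point with probability less than $1/q \leq 1/2$. So there is such a hyperplane $L$ for which the points off $L$ carry at least half of $\sum_w f^*(w)^n$. Identify $\P^N \setminus L$ with $\A^N$ over $F$. Let $f_0$ be the restriction of $f$ to $F^N$, and let $f_0^*$ be its maximal function for the affine variety $W_0 := W \setminus L$. An irreducible curve of degree at most $d$ through a point of $W_0$ meets $L$ in at most $d$ points, so $f^* \leq f_0^* + d\|f\|_n$ on $W_0(F)$. Using \eqref{aff} and $|W_0(F)| \leq dq^{n-1}$, we obtain
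$$ \|f^*\|_n \leq 2 \|f^*\|_{\ell^n(W_0(F))} \leq 2\,(5nd^3 + d^2)\, q^{(n-1)/n} \|f\|_n, $$
which implies \eqref{main-eq}.
\end{proof}

\section{Variants}\label{var-sec}

\subsection{Subsets of a larger variety}

The dimension of $W$ entered the proof only through the number of its $F$-points. So let $U \subset V$ be a variety of any dimension and of degree at most $d$, let $\Omega \subset U(F)$, and define $f^*$ on $\Omega$ using the curves not contained in $U$. Choosing $h$ to vanish on $U$, and using $|S| \leq |\Omega|$ in the first line of \eqref{aff} and in the projective step, we get
$$ \|f^*\|_{\ell^n(\Omega)} \leq 12nd^2 \max\big(|\Omega|, q^{n-1}\big)^{1/n} \|f\|_n $$
for every integer $n \geq 1$. This is the restricted estimate of \cite[\S 4.2]{eot}, with an explicit constant.

\subsection{A better constant}

The box $I$ was chosen because it is easy to count. Enlarging it improves the constant.

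\begin{proposition}\label{sharp-prop}
Propositions \ref{inj-prop} and \ref{gen-prop} hold with $2^{n-1}d^{n+1}$ in place of $(2nd^2)^n$.
\end{proposition}

\begin{proof}
It suffices to treat Proposition \ref{inj-prop}, with $f$ integer-valued. The argument of Section \ref{inj-sec} shows that any set $I$ of triples satisfying \eqref{two} has at most $\sum_v \binom{f(v)+n-1}{n}$ elements. Apply this to $Mf$, where $M$ is a positive integer, and to the set of all triples with
$$ q(|a|+n) \leq dt < Mg(w)/d - q|a|. $$
Divide by $M^n$ and let $M \to \infty$. The upper bound tends to $\sum_v f(v)^n/n!$. The contribution of $w$ to $|I|/M^n$ tends to the volume of
$$ \{ (a,t) \in [0,\infty)^n : q|a| \leq dt \leq g(w)/d - q|a| \}. $$
The shear $t \mapsto t - q|a|/d$ takes this region to a coordinate simplex with one intercept $g(w)/d^2$ and $n-1$ intercepts $g(w)/(2dq)$. Its volume is therefore $g(w)^n / (n!\, 2^{n-1} d^{n+1} q^{n-1})$, as required.
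\end{proof}

\begin{remark}
For $d=1$, the constant $2^{n-1}$ in the injective case cannot be lowered uniformly in $q$. Take a Kakeya set $E \subset F^{n-1} \times F$ of size $(2^{1-n}+o(1))q^n$, as constructed in \cite{ss}. Delete its points with $z=0$, and let $f$ be the indicator of the image of the rest under $(y,z) \mapsto (y/z,1/z)$. In the flat case one can then choose lines with $g(w) = q-1$ for all $q^{n-1}$ points $w$. The matching lower bound for Kakeya sets is due to Bukh and Chao \cite{bc}. Dhar \cite{dhar} proves the maximal estimate for lines with the constant $2^n$, and remarks that their method would save the last factor of $2$.
\end{remark}

\appendix

\section{Facts from algebraic geometry}\label{app}

Nothing in this appendix is new. We use B\'ezout's theorem in the form of \cite[Theorem I.7.7]{hart}. If $X \subset \P^N$ is a variety of dimension $m \geq 1$ and $H$ is an irreducible hypersurface not containing $X$, then the components $Z$ of $X \cap H$ have dimension $m-1$ and
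$$ \sum_Z i(X,H;Z) \deg Z = \deg X \deg H. $$
Here $i(X,H;Z) \geq 1$ is the length of the local ring of $X$ along $Z$ modulo an equation of $H$.

\begin{lemma}[B\'ezout inequality for a curve]\label{bez-lem}
If a polynomial $G$ does not vanish identically on an irreducible curve $\gamma \subset \A^N$, then $\sum_{v \in \gamma} \ord_v G \leq \deg \gamma \deg G$.
\end{lemma}

\begin{proof}
Both sides are additive over the factors of $G$, so let $G$ be irreducible. Let $R$ be the local ring of $\gamma$ at $v$, with maximal ideal $\mathfrak m$, and let $r = \ord_v G$. The image of $G$ lies in $\mathfrak m^r$, and the powers of $\mathfrak m$ decrease strictly by Nakayama's lemma. Hence $R/(G)$ has length at least $r$. Now apply B\'ezout's theorem to the projective closures.
\end{proof}

\begin{lemma}[Counting points]\label{count-lem}
A variety $X \subset \A^N$ of dimension $m$ has $|X(F)| \leq q^m \deg X$.
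\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Otherwise some coordinate $x_i$ is nonconstant on $X$. For each of the $q$ values $c \in F$, the components of $X \cap \{x_i = c\}$ have dimension $m-1$ and total degree at most $\deg X$. Induct on $m$.
\end{proof}

\begin{lemma}[A separating polynomial]\label{sep-lem}
Let $W \subset \A^N$ be a variety and let $B \subset \A^N \setminus W$ be finite. Some polynomial $h$ of degree at most $\deg W$ vanishes on $W$ and at no point of $B$.
\end{lemma}

\begin{proof}
This is the classical cone construction (cf.\ \cite{mumford}). If $B$ is empty, take $h=0$. Otherwise let $\overline W$ be the projective closure of $W$, and let $m<N$ be its dimension. For $p \in B$, the lines joining $p$ to $\overline W$ sweep out a cone of dimension $m+1$. A general linear subspace $\Lambda \subset \P^N$ of dimension $N-m-2$ (empty if $m=N-1$) misses these finitely many cones. The projection $\rho: \P^N \setminus \Lambda \to \P^{m+1}$ is finite on $\overline W$, and maps it onto a hypersurface $\{Q=0\}$ with $\deg Q \leq \deg W$. If $\rho(p) = \rho(x)$ with $p \in B$ and $x \in \overline W$, then the line through $p$ and $x$ meets $\Lambda$, which was excluded. So the dehomogenization of $Q \circ \rho$ will serve as $h$.
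\end{proof}

\end{document}
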